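# Power Control at Finite Blocklength to Within a Vanishing Number of Nats

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the largest size $M^*$ of a code of blocklength $n$ and average error probability $\epsilon$ under a long-term power constraint. Yang, Caire, Durisi, and Polyanskiy determined $\ln M^*$ up to $O(\sqrt n)$ for the additive white Gaussian noise (AWGN) channel and for quasi-static fading channels whose state is known at both ends. We determine it up to $o(1)$, under a regularity condition that covers the usual fading laws. Truncated channel inversion, which is second-order optimal, is shown to lose at the next order, $\sqrt{n/\ln n}$. The converse rests on a geometric fact: in high dimension, no arrangement of equal spherical caps covers asymptotically more than a random one. This fact also gives the exact constant term for the AWGN channel under a short-term power constraint.

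## I. Introduction

Under a short-term (per-codeword) power constraint, the asymptotics of the AWGN channel have been refined term by term. The dispersion term is given in [2] and the term $\frac12\ln n$ in [3]. Yavas, Kostina, and Effros [4] found the skewness term and bounded the constant from both sides. Much less is known when the power is constrained only on average.

We consider the quasi-static fading channel
$$\mathbf Y=H\mathbf x+\mathbf Z,\qquad \mathbf x\in\mathbb C^n,\quad \mathbf Z\sim\mathcal{CN}(\mathbf 0,\mathsf I_n).\tag{1}$$
Both ends know $H$, and the power, averaged over messages and over $H$, is at most $\rho$. Let $G=|H|^2$, $F_{\rm inv}(t)=\sup\{g:\mathbb P[G<g]\le t\}$, and
$$\bar g=\int_\epsilon^1\frac{dt}{F_{\rm inv}(t)},\qquad \omega_0=\frac\rho{\bar g},\qquad C(\omega)=\ln(1+\omega),\qquad V(\omega)=\frac{\omega(2+\omega)}{(1+\omega)^2}.\tag{2}$$
The $\epsilon$-capacity is $C(\omega_0)$ [5], [6]. Yang, Caire, Durisi, and Polyanskiy [1] proved that, if $\mathbb P[G=0]<\epsilon$ and $\mathbb E[G]<\infty$,
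$$\ln M^*(n,\epsilon)=nC(\omega_0)-\sqrt{V(\omega_0)\,n\ln n}+O(\sqrt n),\tag{3}$$
and that truncated channel inversion attains (3). For the AWGN channel they remark that the remainder is $o(\sqrt n)$. Later work gives nonasymptotic converses [7], allows feedback [8], or imposes further constraints on the distribution of the power [9]. We know of no sharper form of (3).

We prove three results.

1. Theorem 7 replaces (3) by an explicit expansion with remainder $o(1)$. Its converse part, and its term of order $\sqrt{n/\ln n}$, need only $\mathbb P[G=0]<\epsilon$.
2. Corollary 8 shows that truncated channel inversion misses the $\sqrt{n/\ln n}$ term whenever the gain varies over the states in which the transmitter is on.
3. Theorem 1 gives the constant term for the AWGN channel under both power constraints.

*Proof Techniques:* For equal-power codes, Shannon's cone-packing bound [10] is the best that the minimax meta-converse yields [11]. It exceeds the performance of random spherical codes by Euler's constant $\gamma_{\rm e}$, in nats. We remove this gap by showing that equal caps of total measure $\lambda$ cover at most $1-e^{-\lambda}+o(1)$ of the sphere (Lemma 4).

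This covering question goes back to Erdős, Few, and Rogers [12]. Hoehner and Kur [13] obtained the bound for $\lambda=1$ and antipodal arrangements of $e^{o(\sqrt d)}$ caps in $\mathbb R^d$. We need arbitrary arrangements of exponentially many caps. A small random perturbation, suggested by the stability arguments of [14], reduces this case to a lower bound on the Gaussian measure of a polytope (Lemma 9).

When the facets are equidistant from the origin, sharp bounds of that kind are due to Mulgund [15], whose solution of the weak simplex conjecture also uses centered truncated Gaussians. See [16] for an earlier barycenter inequality and [17] for the optimality of the simplex among cap arrangements. Lemma 9 allows unequal distances and is proved directly. The silencing of codewords comes from [6] and [1], and our Lagrangian argument refines the tangent-line argument of [1].

Section II treats the AWGN channel, Section III treats fading, and Section IV concludes. Two lemmas are proved in the appendices.

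*Notation:* $\phi$ and $Q$ are the standard Gaussian density and tail, and $R(y)=Q(y)/\phi(y)$. We write $\tilde O(f)$ for $O(f\ln^kn)$ with some fixed $k$. A quantity is *negligible* if it is $O(n^{-k})$ for every $k$. Throughout, $0<\epsilon<1$ is fixed and $n$ is large.

## II. The AWGN Channel

Let $H=1$. A code has $M$ equiprobable codewords $\mathbf c_j$ of powers $\omega_j=\|\mathbf c_j\|^2/n$, and average error probability at most $\epsilon$. Its largest size is $M^*_{\rm st}$ under the constraint $\max_j\omega_j\le\rho$, and $M^*_{\rm lt}$ under the constraint $M^{-1}\sum_j\omega_j\le\rho$. Define the following functions of $\omega$:
$$\alpha=\sqrt{\omega(2+\omega)},\quad b=\sqrt{\frac{\omega}{2+\omega}},\quad \beta=\frac{\omega^2+3\omega+3}{3(2+\omega)},\quad \zeta=\frac{\omega(9+5\omega)}{6(2+\omega)},$$
$$S=1-\frac{\beta}{1+\omega}-\frac V2,\qquad B=\frac{\zeta}{1+\omega}+\frac12\ln\frac{4\pi\omega}{(1+\omega)^2}-\gamma_{\rm e}.$$
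Note that $\alpha b=\omega$, $\alpha/b=2+\omega$, $\alpha\alpha'=1+\omega$, and $\alpha=(1+\omega)\sqrt V$.

**Theorem 1.** *With all functions evaluated at $\rho$, and with $y=Q^{-1}(\epsilon)$,*
$$\ln M^*_{\rm st}=nC-\sqrt{nV}\,y+\tfrac12\ln n+Sy^2+B+o(1).\tag{4}$$
*With all functions evaluated at $\omega_0=\rho/(1-\epsilon)$, and with $y_n=\sqrt{\ln(nb^2/2\pi)}$,*
$$\ln M^*_{\rm lt}=nC-\sqrt{nV}\,\big(y_n+R(y_n)\big)+\tfrac12\ln n+Sy_n^2+B+\frac1{(1+\omega_0)^2}-\ln(1-\epsilon)+o(1).\tag{5}$$

*Remark 1:* In (4), the new part is the value of $B$. The preceding terms are known [2]–[4].

*Proof:* Sections II-A and II-B prove (4). Formula (5) is the case $G=1$ of Theorem 7. ∎

We first explain where $\gamma_{\rm e}$ comes from. Let $e^{-L}$ be the measure of the smallest cap around the transmitted direction that contains the received direction. If caps could tile the sphere, an error would occur when $L<\ln M$. In a random code, the number of closer competitors is nearly Poisson with mean $Me^{-L}$. This moves the threshold by $-\ln X$, where $X$ is exponential with mean one, and $\mathbb E[-\ln X]=\gamma_{\rm e}$. The converse must show that no code avoids this shift.

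To make this precise, identify $\mathbb C^n$ with $\mathbb R^d$, $d=2n$, and scale by $\sqrt2$. The noise becomes $\mathcal N(\mathbf 0,\mathsf I_d)$. A codeword of power $\omega$ becomes $\sqrt{d\omega}\,\mathbf v$ for a unit vector $\mathbf v$, which is arbitrary if $\omega=0$.

Let $\mu$ be the uniform probability measure on the unit sphere, and let $T(c)=\mu\{\mathbf u:\langle\mathbf u,\mathbf v\rangle>c\}$. The density $-T'(c)$ equals $(1+O(1/d))\sqrt{d/2\pi}\,(1-c^2)^{(d-3)/2}$. Hence $T$ is log-concave, and integration by parts gives, uniformly on compact subsets of $(0,1)$,
$$T(c)=\frac{(1-c^2)^{(d-1)/2}}{c\sqrt{2\pi d}}\big(1+O(\tfrac1d)\big),\qquad -(\ln T)'(c)=\frac{dc}{1-c^2}\big(1+O(\tfrac1d)\big).\tag{6}$$

Put $L=-\ln T(\langle\mathbf Y/\|\mathbf Y\|,\mathbf v\rangle)$, and let $F_\omega$ be its distribution function when $\sqrt{d\omega}\,\mathbf v$ is sent. If $T(c)=e^{-l}$ and $\tau=c/\sqrt{1-c^2}$, then
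$$F_\omega(l)=\mathbb P\big[\sqrt{d\omega}+Z_1\le\tau\chi\big],\tag{7}$$
where $Z_1\sim\mathcal N(0,1)$ and $\chi$ is an independent chi variable with $d-1$ degrees of freedom. In particular, $F_\omega(l)$ is nonincreasing in $\omega$.

We parametrize the code size by $w$, through
$$\ln M=nC(w)+\tfrac12\ln n+B(w).\tag{8}$$
Here $w$ ranges over a fixed compact interval $I\subset(0,\infty)$, and all estimates are uniform in $w$. Set
$$\Omega_w(y)=w+\frac{\alpha(w)y}{\sqrt n}+\frac{\beta(w)y^2}{n},\qquad p(y)=\frac{\phi(y)}{\sqrt{nV(w)}}.$$

**Lemma 2.** *Uniformly for $|y|\le3\sqrt{\ln n}$ and $|x|\le\ln^2n$,*
$$F_{\Omega_w(y)}(\ln M+\gamma_{\rm e}+x)=Q(y)+p(y)\big(x+o(1)\big).$$

*Proof:* See Appendix A. ∎

If $\omega=\Omega_w(y)$, then $w=\omega-\alpha(\omega)y/\sqrt n+(1+\omega-\beta(\omega))y^2/n+\tilde O(n^{-3/2})$. Substituting in (8) gives
$$\ln M=nC(\omega)-\sqrt{nV(\omega)}\,y+\tfrac12\ln n+S(\omega)y^2+B(\omega)+o(1).\tag{9}$$

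### A. Proof of the Converse Part

Fix any decoder. For codeword $j$, let $W_j$ be the output density, $e_j$ the conditional error probability, and $L_j$ the variable $L$. We need a coarse bound for codewords of any power, and a sharp bound for codewords of nearly equal power.

**Lemma 3.** *For every set $\mathcal J$ of codewords whose powers are bounded by a constant, and every $l>0$,*
$$\sum_{j\in\mathcal J}e_j\ge\sum_{j\in\mathcal J}F_{\omega_j}(l)-ne^l-|\mathcal J|n^{-4}.$$

*Proof:* The density of $\|\mathbf Y\|$ is a mixture of chi densities, so it is at most one. Let $A(r)$ be the area of the sphere of radius $r=\|\mathbf y\|$. On a fraction $e^{-L_j}$ of this sphere, $W_j$ is at least $W_j(\mathbf y)$. Hence $W_j(\mathbf y)\le e^{L_j}/A(r)$.

The decoding sets are disjoint. Therefore the probabilities of correct decoding with $L_j\le l$ and $r\le n$ sum to at most $e^l\int_{r\le n}d\mathbf y/A(r)=ne^l$. Finally, $\mathbb P[\|\mathbf Y\|>n]$ is negligible. ∎

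Let $\underline e(\omega)=F_\omega(\ln M-5\ln n)$. In an average over $M$ messages, Lemma 3 lets us replace $e_j$ by $\underline e(\omega_j)$ on $\mathcal J$ at a cost of $2n^{-4}$. Lemma 2 and the bound $\phi(y)\le(2+|y|)Q(y)$ give
$$\begin{aligned}\underline e(\Omega_w(y))&=Q(y)\big(1-\tilde O(n^{-1/2})\big),&&|y|\le3\sqrt{\ln n},\\ \underline e(\omega)&\ge1-n^{-4},&&\omega\le\Omega_w(-3\sqrt{\ln n}).\end{aligned}\tag{10}$$

**Lemma 4.** *Let $c$ range over a compact subset of $(0,1)$, and let $\lambda=NT(c)$ be bounded. Then, uniformly over all unit vectors $\mathbf v_1,\dots,\mathbf v_N\in\mathbb R^d$, as $d\to\infty$,*
$$\mu\Big(\bigcup_{j=1}^N\{\mathbf u:\langle\mathbf u,\mathbf v_j\rangle>c\}\Big)\le1-e^{-\lambda}+o(1).$$

*Proof:* See Appendix B. ∎

**Lemma 5.** *Let $|y|\le2\sqrt{\ln n}$. Consider $\theta M\le M$ codewords of powers $\Omega_w(y_j)$, where $|y_j-y|\le n^{-1/6}$. Then, uniformly, and with $0\ln0=0$,*
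$$\frac1M\sum_je_j\ge\frac1M\sum_jQ(y_j)+p(y)\big(\theta\ln\theta-o(1)\big).$$

*Proof:* Write $p=p(y)$, $\omega=\Omega_w(y)$, $r=\|\mathbf y\|$, and $\Delta_j=L_j-\ln M$. Note that $p(y_j)=p(1+o(1))$ and that negligible terms are $o(p)$. Define $c_*$ by $T(c_*)=1/M$. By (6) and (8), $c_*^2=w/(1+w)+O(1/n)$.

Consider the shell $|r-\sqrt{d(1+w)}|\le\ln n$. By Gaussian concentration, its complement has negligible probability under each $W_j$. Let
$$q(\mathbf y)=(2\pi)^{-d/2}\exp\big(-r^2/2+r\sqrt{d\omega}\,c_*-d\omega/2\big)$$
on the shell, and $q=0$ elsewhere. With $c_j=\langle\mathbf y/r,\mathbf v_j\rangle$, we have on the shell
$$\ln\frac{W_j}q=r\sqrt{d\omega_j}\,(c_j-c_*)+\big(\sqrt{d\omega_j}-\sqrt{d\omega}\big)\Big(rc_*-\frac{\sqrt{d\omega_j}+\sqrt{d\omega}}2\Big).$$
The two factors of the last term are $O(n^{-1/6})$ and $\tilde O(1)$. By (6), the first term is $\Delta_j(1+\tilde O(n^{-1/2}))$ when $|\Delta_j|\le\ln^2n$. So, on the shell,
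$$|\ln(W_j/q)-\Delta_j|\le n^{-1/7}\qquad\text{if }|\Delta_j|\le\ln^2n.\tag{11}$$
Also, $W_j/q$ increases with $\Delta_j$ at fixed $r$.

We next compute $\int q$. For a codeword of power $\omega$, the event $0<\Delta\le1$ has probability $p(1+o(1))$ by Lemma 2. Under a uniform direction, $\Delta$ has density $e^{-x}/M$. By (11), the same probability is therefore $(1+o(1))M^{-1}\int q$, up to a negligible term. Hence
$$\int q=Mp\,(1+o(1)).\tag{12}$$

Fix $K>1$. The sum of all the $W_j$ but the largest is monotone in each of them, so
$$\sum_je_j\ge\int\Big(\sum_jW_j-\max_jW_j\Big)\ge\sum_j\int\min\{W_j,Kq\}-\int\min\{\max_jW_j,Kq\}.\tag{13}$$

Let $X$ be an independent exponential variable of mean one. Then $\int\min\{W_j,Kq\}$ is the probability, under $W_j$, that $W_j\le Kqe^X$. The event $X>\frac12\ln^2n$ is negligible. Hence (11) and Lemma 2 give
$$\begin{aligned}\int\min\{W_j,Kq\}&\ge\mathbb E\big[F_{\omega_j}(\ln M+\ln K+X-n^{-1/7})\big]-o(p)\\&=Q(y_j)+p\big(\ln K+1-\gamma_{\rm e}+o(1)\big).\end{aligned}\tag{14}$$

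The last integral in (13) equals $\int_0^K\int q\,\mathbf 1\{\max_jW_j>tq\}\,d\mathbf y\,dt$. Let $1/K\le t\le K$. By (11), on each sphere of the shell, the set $\{\max_jW_j>tq\}$ lies in $\theta M$ equal caps of measure $(1+o(1))/(tM)$ each. By Lemma 4, they cover a fraction at most $1-e^{-\theta/t}+o(1)$. Since $q$ is radial, (12) bounds the integral by
$$Mp\Big(\frac1K+\int_0^K(1-e^{-\theta/t})\,dt+o(1)\Big)=Mp\Big(\theta\big(\ln\tfrac K\theta+1-\gamma_{\rm e}\big)+O(\tfrac1K)+o(1)\Big).\tag{15}$$
Here we used $\int_0^x(1-e^{-1/t})\,dt=\ln x+1-\gamma_{\rm e}+O(1/x)$.

Insert (14) and (15) in (13). Then let $n\to\infty$, followed by $K\to\infty$. ∎

We can now prove the converse part of (4). For a constant $\eta$, choose $M$ so that $\ln M$ equals the right side of (4) plus $\eta+o(1)$. By (9), $\rho=\Omega_w(y)$ for a bounded $y$ satisfying
$$Q(y)=\epsilon+p(y)(\eta+o(1)).\tag{16}$$

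Suppose that a fraction $\theta$ of the codewords have power in $[\Omega_w(y-n^{-1/6}),\rho]$. Lemma 5 applies to these, with $Q(y_j)\ge Q(y)$. By (10), the others have $\underline e(\omega_j)\ge Q(y)+p(y)$. The average error probability is thus at least
$$Q(y)+p(y)\big(\theta\ln\theta+1-\theta-o(1)\big)\ge Q(y)-o(p(y)).$$
This exceeds $\epsilon$ if $\eta>0$. Larger codes are excluded as well, since discarding the worst codewords does not increase the average error probability.

### B. Proof of the Achievability Part

We use Shannon's ensemble [10].

**Lemma 6.** *Let $|y|\le2\sqrt{\ln n}$ and $1/n\le\theta\le1$. Draw $N=\theta M$ directions independently from $\mu$, use them at power $\Omega_w(y)$, and decode to the nearest direction. The expected error probability of each message is at most $Q(y)+p(y)(\ln\theta+o(1))$.*

*Proof:* Given the output, each competitor is closer than the transmitted direction with probability $e^{-L}$, independently. For $0\le t\le1$,
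$$(1-t)^N\ge e^{-Nt}(1-Nt^2)\ge e^{-Nt}-1/N.$$
With $X$ as above, the error probability is therefore at most
$$\mathbb E\big[1-\exp(-Ne^{-L})\big]+1/N=\mathbb E\big[F_{\Omega_w(y)}(\ln N-\ln X)\big]+1/N.$$
The event $|\ln X|>\frac12\ln^2n$ is negligible, and $\mathbb E[\ln X]=-\gamma_{\rm e}$. Lemma 2 completes the proof. ∎

Taking $\theta=1$, and $\eta<0$ in (16), proves the achievability part of (4).

## III. The Quasi-Static Fading Channel

A code for (1) consists of an encoder $f(j,h)$ and a decoder that observes $(\mathbf Y,H)$. The message $J$ is equiprobable and independent of $H$. We require $\mathbb E\|f(J,H)\|^2\le n\rho$ and average error probability at most $\epsilon$. Let $M^*(n,\epsilon)$ be the largest size of such a code.

Assume that $\mathbb P[G=0]<\epsilon$, which is equivalent to Condition 3 of [1, Th. 4]. Then $g_0=\lim_{t\uparrow\epsilon}F_{\rm inv}(t)$ is positive. Let $a=\mathbb P[G=g_0]$. Define $\theta\in[0,1]$ by $\mathbb P[G<g_0]+a(1-\theta)=\epsilon$, with $\theta=1$ if $a=0$. Set
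$$\tilde{\mathbb E}[k(G)]=\frac1{\bar g}\int_\epsilon^1\frac{k(F_{\rm inv}(t))}{F_{\rm inv}(t)}\,dt,\qquad \Theta=-\frac{a\,\theta\ln\theta}{g_0\bar g}.$$
Thus $\tilde{\mathbb E}$ weights each state by the power that channel inversion spends on it. Under $\tilde{\mathbb E}$ we have $G\ge g_0$, the mean of $G$ is $(1-\epsilon)/\bar g$, and $\ln G$ has finite moments of all orders.

For $g\ge g_0/2$, let
$$s_w(g)=b(w)\sqrt n\,\frac g{g_0},\qquad y_w(g)=\sqrt{\ln\frac{s_w(g)^2}{2\pi}},\qquad \psi_w(g)=y_w(g)+R(y_w(g)).$$
Finally, let $\Psi_n(w)=\tilde{\mathbb E}[\psi_w(G)]$ and $\Lambda_n(w)=\tilde{\mathbb E}[y_w(G)^2]$.

**Theorem 7.** *Assume that $\mathbb P[G=0]<\epsilon$. With all functions evaluated at $\omega_0$, let*
$$A_n=nC-\sqrt{nV}\,\Psi_n+\tfrac12\ln n+S\Lambda_n+B+\frac1{(1+\omega_0)^2}+\Theta.$$
*Then*
$$A_n-o\big(\sqrt{n/\ln n}\big)\le\ln M^*(n,\epsilon)\le A_n+o(1).\tag{17}$$
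*If, in addition, $g_0-F_{\rm inv}(\epsilon-\delta)=O(\delta)$ as $\delta\downarrow0$, then*
$$\ln M^*(n,\epsilon)=A_n+o(1).\tag{18}$$

*Remark 2:* The additional condition holds if $G$ has a density bounded away from zero just below $g_0$, as in Rayleigh, Rician, Nakagami, and log-normal fading. It also holds if $G$ takes finitely many values. For $G=1$ we have $\theta=\bar g=1-\epsilon$, and (18) becomes (5).

*Proof:* See Sections III-A and III-B, which use the reduction (21) below. ∎

The form of $A_n$ has a simple explanation. In state $g$, receiving at power $\Omega_w(y)$ costs $\Omega_w(y)/g$ and leaves an error probability near $Q(y)$. These errors must be offset by transmitting in additional states near $g_0$, at a price of about $w/g_0$ per unit of probability. Balancing the two costs means minimizing $y+s_w(g)Q(y)$ over $y\ge0$. The minimizer solves $s_w(g)\phi(y)=1$, so it is $y_w(g)$, and the minimum is $\psi_w(g)$.

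We now reduce the theorem to a statement about power. Let $I=[\omega_0/2,2\omega_0]$. Write $y_w(g)^2=\ln n+2\kappa$, where $\kappa=\frac12\ln(b(w)^2/2\pi)+\ln(g/g_0)$. Since $R(y)=1/y+O(y^{-3})$, we have for $g\ge g_0$
$$\psi_w(g)=\sqrt{\ln n}+\frac{1+\kappa}{\sqrt{\ln n}}+O\Big(\frac{1+\kappa^2}{\ln^{3/2}n}\Big).\tag{19}$$
Let $\bar R=\tilde{\mathbb E}[R(y_w(G))]$. From (19), $\partial\psi/\partial\ln s=R(y)$, and $(\ln b)'=\alpha^{-2}$, we obtain
$$\Psi_n^2=\Lambda_n+2+o(1),\qquad \bar R=\frac{1+o(1)}{\sqrt{\ln n}},\qquad \Psi_n'(w)=\frac{\bar R}{\alpha(w)^2}.\tag{20}$$
Define
$$\Gamma_n(w)=w+\frac{\alpha(w)\Psi_n(w)}{\sqrt n}+\frac{\beta(w)\Lambda_n(w)+2+w-(1+w)\Theta}{n}.\tag{21}$$
Then $\Gamma_n'=1+o(1)$ on $I$. Let $w_n$ solve $\Gamma_n(w_n)=\omega_0$. To first order, $w_n=\omega_0-\alpha\Psi_n/\sqrt n+\tilde O(1/n)$. Substitute this back into (21), and use (20) and $\alpha\alpha'=1+\omega_0$. With all functions evaluated at $\omega_0$, this gives
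$$w_n=\omega_0-\frac{\alpha\Psi_n}{\sqrt n}+\frac{(1+\omega_0-\beta)\Lambda_n+(1+\omega_0)(1+\Theta)}{n}+o(1/n).$$
Expanding $C$ to second order yields
$$nC(w_n)+\tfrac12\ln n+B(w_n)=A_n+o(1).\tag{22}$$
It therefore suffices to show that the least power supporting the code size (8) is $\bar g\,\Gamma_n(w)$, to the appropriate accuracy.

### A. Proof of the Converse Part

Given $H=h$, with $g=|h|^2$, the code is an AWGN code with received powers $\omega_j=g\|f(j,h)\|^2/n$.

We first exclude code sizes above the range $w\in I$. Apply Lemma 3 with $l=\ln M_1-5\ln n$, where $M_1<M$ corresponds to $w=\frac74\omega_0+o(1)$. By (10), the probability of correct decoding with received power at most $\frac32\omega_0$ is $o(1)$. The received power thus exceeds $\frac32\omega_0$ with probability at least $1-\epsilon-o(1)$. This requires an average power of at least $\frac32\omega_0(\bar g-o(1))>\rho$, which is impossible.

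Sizes below the range satisfy the converse trivially. So let $w\in I$, and drop the subscript $w$. We show that $\Gamma_n(w)\le\omega_0+o(1/n)$, which by (22) proves the upper bound in (17).

Let $\theta_1=\theta$ if $\theta>0$. Otherwise, let $\theta_1$ be a small positive constant. Define $\nu$ and $J(g)$ by
$$J(g)=\Omega(y(g))+\frac{\nu g}{g_0}Q(y(g)),\qquad \nu=J(g_0)+\frac{1+w}n(1+\ln\theta_1).\tag{23}$$
The second equation is linear in $\nu$, and gives $\nu=w+(1+o(1))\alpha\sqrt{\ln n/n}$. Since $s(g)\phi(y(g))=1$,
$$J(g)=w+\frac{\alpha\psi(g)}{\sqrt n}+\frac{\beta y(g)^2}n+\frac{\nu-w}{b\sqrt n}R(y(g)),\qquad \frac{wg}{g_0}\,p(y(g))=\frac{1+w}n.\tag{24}$$

Let $D(h)$ be the average transmit power in state $h$, plus $\nu/g_0$ times the error probability in that state. Then
$$\mathbb E[D(H)]\le\rho+\nu\epsilon/g_0.\tag{25}$$
We bound $D$ from below state by state.

*States with $g<g_0/2$.* A codeword with $\omega_j>\Omega(-3\sqrt{\ln n})$ has transmit power $\omega_j/g\ge\nu/g_0$. The others satisfy $\underline e(\omega_j)\ge1-n^{-4}$ by (10). Hence $D\ge\nu/g_0-O(n^{-4})$.

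*States with $g>n$.* We use only $D\ge0$. This suffices because $\mathbb E[J(G)G^{-1}\mathbf 1\{G>n\}]=O(\mathbb P[G>n]/n)=o(1/n)$.

*States with $g_0/2\le g\le n$.* Here $y(g)^2\le3\ln n+O(1)$, and
$$gD=\frac1M\sum_j\Big(\omega_j+\frac{\nu g}{g_0}e_j\Big).$$
Call a codeword *central* if $\omega_j=\Omega(y_j)$ with $|y_j-y(g)|\le n^{-1/6}$. Let $\theta'$ be the fraction of central codewords.

For a central codeword, $y_j+s(g)Q(y_j)\ge\psi(g)$. Also $y_j^2=y(g)^2+o(1)$ and $Q(y_j)=Q(y(g))(1+o(1))$. Therefore
$$\omega_j+\frac{\nu g}{g_0}Q(y_j)\ge J(g)-o(1/n).$$
By Lemma 5 and (24), the central codewords contribute to $gD$ at least
$$\theta'J(g)+\frac{1+w}n\theta'\ln\theta'-o(1/n).$$

The other codewords are of three kinds. For the first two, Lemma 3 replaces $e_j$ by $\underline e(\omega_j)$, at a total cost of $O(n^{-3})$.

1. If $\omega_j\le\Omega(-3\sqrt{\ln n})$, the summand is at least $\nu g/g_0-O(n^{-3})$.

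2. Let $\omega_j=\Omega(t)$ with $|t|\le3\sqrt{\ln n}$ and $|t-y(g)|>n^{-1/6}$. By (10), the summand is at least $w+\alpha k(t)/\sqrt n$, where
$$k(t)=t+s'Q(t),\qquad s'=s(g)\big(1-\tilde O(n^{-1/2})\big).$$
On $[0,\infty)$ the function $k$ is convex. Its minimizer and its minimum are within $\tilde O(n^{-1/2})$ of $y(g)$ and $\psi(g)$. Moreover, $k''(t)=ts'\phi(t)\ge1$ within $2n^{-1/6}$ of $y(g)$. Hence $k(t)\ge\psi(g)+n^{-1/3}/3$ for $t\ge0$. The same holds for $t<0$, where $k(t)\ge s'/2-3\sqrt{\ln n}$. By (24), the summand is at least $J(g)+n^{-7/8}$.

3. If $\omega_j\ge\Omega(3\sqrt{\ln n})$, then $\omega_j$ alone exceeds $J(g)+n^{-7/8}$.

Altogether, uniformly for $g_0/2\le g\le n$,
$$gD\ge\theta'J(g)+(1-\theta')\min\Big\{\frac{\nu g}{g_0},\,J(g)+n^{-7/8}\Big\}+\frac{1+w}n\theta'\ln\theta'-o(1/n).\tag{26}$$

By (23) and (24), the function $J(g)-\nu g/g_0$ is $O(1/n)$ at $g_0$ and has derivative $-w/g_0+o(1)$. So (26) gives, uniformly,
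$$D\ge\frac{J(g)}g-O(1/n)\quad(g>g_0),\qquad D\ge\frac\nu{g_0}-O(1/n)\quad(g<g_0).\tag{27}$$
For each fixed $g\ne g_0$, the remainder in (27) is in fact $o(1/n)$:

- For $g>g_0$, the minimum in (26) is eventually $J(g)+n^{-7/8}$, and $\theta'\ln\theta'\ge-(1-\theta')$.
- For $g<g_0$, the difference $J(g)-\nu g/g_0$ eventually exceeds some constant $c>0$. The minimum over $\theta'$ of $c\theta'+\frac{1+w}n\theta'\ln\theta'$ is exponentially small.

At $g=g_0$, the minimum in (26) is $\nu$, and by (23) the bound is smallest at $\theta'=\theta_1$. Thus
$$\begin{aligned}g_0D&\ge\nu-\frac{1+w}n\theta_1-o(1/n)\\&=\theta J(g_0)+(1-\theta)\nu+\frac{1+w}n\big(\theta\ln\theta_1+\theta-\theta_1\big)-o(1/n).\end{aligned}$$
The last bracket equals $\theta\ln\theta$ if $\theta>0$, and is arbitrarily small otherwise.

Now average over $H$, applying dominated convergence to $n$ times the remainders. The terms in $\nu/g_0$ have total weight $\mathbb P[G<g_0]+a(1-\theta)=\epsilon$, so they cancel against (25). Dividing by $\bar g$ gives
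$$\omega_0\ge\tilde{\mathbb E}[J(G)]-\frac{(1+w)\Theta}n-o(1/n).$$
By (20), the last term of $J$ in (24) has $\tilde{\mathbb E}$-mean $(\alpha/b+o(1))/n=(2+w+o(1))/n$. The right side is therefore $\Gamma_n(w)-o(1/n)$, as required.

### B. Proof of the Achievability Part

Fix $\eta>0$ and a size $M$ with $w\in I$. Write $y_0=y(g_0)$, and set
$$\delta=\frac{g_0\bar g\bar R}{b\sqrt n}+p(y_0)\,a\theta\ln\theta+\frac\eta n,\qquad g_n=F_{\rm inv}(\epsilon-\delta).$$
By (20) and (24), $\delta$ is of exact order $(n\ln n)^{-1/2}$.

Draw one set of $M$ independent uniform directions $\mathbf v_j\in\mathbb C^n$, to be used in all states. Every message is silent if $G<g_n$, and every message is active if $G>g_n$. If $G=g_n$, activate an initial segment of the messages, chosen so that the overall probability of silence is $\epsilon-\delta+O(1/M)$.

An active message is sent as
$$f(j,h)=\frac{\sqrt{n\,\Omega(y(\hat g))}}h\,\mathbf v_j,\qquad \hat g=\min\{\max\{g,g_0\},n\}.\tag{28}$$
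The receiver picks the nearest direction. In the state $G=g_0$, it searches only among the active messages. If $a>0$, their fraction $\theta_n$ tends to $\theta$ and is at least $1/n$.

We apply Lemma 6 in each state. We have $p(y(\hat g))=O(1/n)$, $Q(y(n))=O(n^{-3/2})$, and $Q(y(g))=g_0R(y(g))/(b\sqrt n\,g)$. The expected error probability is therefore at most
$$\epsilon-\delta+\frac{g_0\bar g\bar R}{b\sqrt n}+\delta Q(y_0)+p(y_0)\,a\theta_n\ln\theta_n+o(1/n).$$
Since $\delta Q(y_0)=O(1/(n\ln n))$, this equals $\epsilon-\eta/n+o(1/n)$. So some choice of directions has error probability at most $\epsilon$.

The power does not depend on the directions. Up to a negligible term, it is at most
$$\bar g\,\tilde{\mathbb E}[\Omega(y(G))]+\frac{\delta\,\Omega(y_0)}{g_n}.$$
Using $w/b=\alpha$, $y_0\bar R\to1$, and $wp(y_0)=(1+w)/n$, we find
$$\frac{\delta\,\Omega(y_0)}{g_0\bar g}=\frac{\alpha\bar R}{\sqrt n}+\frac{2+w-(1+w)\Theta}n+O(\eta/n)+o(1/n).$$
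Hence the power is at most
$$\bar g\,\Gamma_n(w)+O(\eta/n)+o(1/n)+O\big(\delta(g_0-g_n)\big).$$

The last term is always $o((n\ln n)^{-1/2})$, because $g_n\to g_0$. Under the additional condition of the theorem, it is $O(\delta^2)=o(1/n)$. Choose $w$ just far enough below $w_n$ to absorb these remainders; rounding $M$ to an integer has a negligible effect. Since $\eta$ is arbitrary, (22) gives the lower bounds in (17) and (18).

### C. Convergence to Capacity

By (17) and (19), whenever $\mathbb P[G=0]<\epsilon$,
$$\ln M^*=nC-\sqrt{Vn\ln n}-\sqrt{\frac{Vn}{\ln n}}\left(1+\frac12\ln\frac{\omega_0}{2\pi(2+\omega_0)}+\tilde{\mathbb E}\Big[\ln\frac G{g_0}\Big]+o(1)\right),\tag{29}$$
where $C$ and $V$ are evaluated at $\omega_0$. The first two terms depend on the fading law only through $\bar g$. The third depends on more.

The controller (28) lets the received power grow slowly with the gain. The next result shows that a constant received power is not enough.

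**Corollary 8.** *Assume that $\mathbb P[G=0]<\epsilon$. Every code whose received power takes a single nonzero value satisfies*
$$\ln M\le\ln M^*(n,\epsilon)-\sqrt{\frac{nV(\omega_0)}{\ln n}}\Big(\ln\tilde{\mathbb E}[G]-\tilde{\mathbb E}[\ln G]-o(1)\Big).$$
*The constant $\ln\tilde{\mathbb E}[G]-\tilde{\mathbb E}[\ln G]$ is positive unless $G$ is constant under $\tilde{\mathbb E}$.*

*Proof:* As in Section III-A, we may take $w\in I$. Let the nonzero value be $\omega$, taken with probability $P$. Then $P\ge1-\epsilon-1/M$, and
$$\rho\ge\omega\int_{1-P}^1\frac{dt}{F_{\rm inv}(t)}\ge\omega\Big(\bar g+\frac{P-1+\epsilon}{g_0}\Big).$$
In particular, $\omega$ is bounded. Lemma 3 gives $\epsilon\ge1-P+P\underline e(\omega)-O(n^{-4})$. Combining these bounds,
$$\omega_0\ge\omega\Big(1+\frac{\tilde{\mathbb E}[G]}{g_0}\,\underline e(\omega)\Big)-O(n^{-4}).$$

Since $\epsilon<1$, (10) forces $\omega>\Omega_w(-3\sqrt{\ln n})$. Apply (10) again, and minimize over $\omega$ as in cases 2 and 3 of Section III-A. This gives
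$$\omega_0\ge w+\frac{\alpha(w)\,\psi_w(\tilde{\mathbb E}[G])}{\sqrt n}-\tilde O(1/n).$$
Hence $\ln M\le nC(\omega_0)-\sqrt{nV(\omega_0)}\,\psi_{\omega_0}(\tilde{\mathbb E}[G])+\tilde O(1)$. Now compare (19) with (29). The last assertion is Jensen's inequality. ∎

## IV. Conclusion

We determined the logarithm of the optimal code size under a long-term power constraint up to a vanishing remainder, for the AWGN channel and for regular quasi-static fading laws. One random spherical codebook, combined with the controller (28), is optimal to this accuracy. The same converse gives the constant term under a short-term power constraint.

Our estimates of the remainders decay slowly, and we make no claim about accuracy at short blocklengths. For fading laws that violate the additional condition of Theorem 7, we obtain only (17). Multiple antennas and imperfect channel knowledge are not treated.

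## Appendix A: Proof of Lemma 2

Let $l=\ln M+\gamma_{\rm e}+x$, and let $u=\tau^2$ in (7). By (6), $l=(n-1)C(u)+\frac12\ln(4\pi nu)+O(1/n)$. Comparison with (8) gives
$$u=w+\frac{\zeta(w)+(1+w)x}n+\tilde O(n^{-2}).\tag{30}$$

The density of $\chi$ is proportional to $t^{2n-2}e^{-t^2/2}$. Put $\xi=\sqrt2\,(\chi-\sqrt{2n-2})$. The event $|\xi|>\ln n$ is negligible by Gaussian concentration. On $|\xi|\le\ln n$, Taylor expansion shows that $\xi$ has density
$$\phi(\xi)\Big(1+\frac{\xi^3}{12\sqrt n}+\tilde O(1/n)\Big).\tag{31}$$
The normalization is correct to this order because the cubic term is odd.

Write $b=b(u)$ and $\Xi=b\xi-\sqrt{1-b^2}\,Z_1$. For $\omega=\Omega_w(y)$, (7) reads $F_\omega(l)=\mathbb P[\Xi\ge z]$, where
$$\sqrt{2n\omega}=\sqrt{2(n-1)u}+\sqrt{1+u/2}\;z.\tag{32}$$
In particular, $z=y+\tilde O(n^{-1/2})$.

If $\xi$ were standard Gaussian, we would have $\mathbb E[\xi^3\mid\Xi=t]=b^3t^3+3b(1-b^2)t$. Integrate (31) over the event $\Xi\ge z$, or over its complement when $z<0$. This gives
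$$F_\omega(l)=Q(z)+\phi(z)\frac{b^3z^2+3b-b^3}{12\sqrt n}+\tilde O\Big(\frac{\phi(z)}n\Big)=Q(\hat y)+\tilde O\Big(\frac{\phi(y)}n\Big),$$
where $\hat y=z-(b^3z^2+3b-b^3)/(12\sqrt n)$.

Square (32) and express $z$ through $\hat y$. Using $\alpha(u)b=u$, we obtain
$$\omega=u+\frac{\alpha(u)\hat y}{\sqrt n}+\frac1n\Big[\Big(\frac{ub^2}{12}+\frac{2+u}4\Big)\hat y^2-u+\frac{u(3-b^2)}{12}\Big]+\tilde O(n^{-3/2}).$$
The bracket equals $\beta(u)\hat y^2-\zeta(u)$. Inserting (30) and $\omega=\Omega_w(y)$ gives
$$\hat y=y-\frac{x}{\sqrt{nV(w)}}+\tilde O(1/n).$$
Therefore $F_\omega(l)=Q(y)+p(y)\big(x+\tilde O(n^{-1/2})\big)$. ∎

## Appendix B: Proof of Lemma 4

We first prove the Gaussian inequality. We use Prékopa's theorem [18], which states that marginals of log-concave functions are log-concave.

**Lemma 9.** *There is an absolute constant $t_0$ with the following property. Let $\mathbf Z$ be a standard Gaussian vector, let $\mathbf v_1,\dots,\mathbf v_N$ be unit vectors, and let $t_1,\dots,t_N\ge t_*\ge t_0$. Then*
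$$\mathbb P\big[\langle\mathbf Z,\mathbf v_j\rangle\le t_j\text{ for all }j\big]\ge\exp\Big(-\Big(1+\frac2{t_*}\Big)\sum_jQ(t_j)\Big).$$

*Proof:* After deleting redundant constraints, we may assume that the $\mathbf v_j$ are distinct. For $\mathbf x\in\prod_j[t_j,\infty]$, let $\mathcal K_{\mathbf x}=\{\mathbf z:\langle\mathbf z,\mathbf v_j\rangle\le x_j\text{ for all }j\}$. The continuous function
$$\mathcal F(\mathbf x)=\ln\mathbb P[\mathbf Z\in\mathcal K_{\mathbf x}]+(1+2/t_*)\sum_jQ(x_j)$$
attains its minimum on this compact set, and it vanishes at $(\infty,\dots,\infty)$. It suffices to show that a minimizer $\mathbf x$ has no finite coordinate.

Suppose otherwise, and let $j$ range over the finite coordinates. Let $f_j$ be the density of $\langle\mathbf Z,\mathbf v_j\rangle$ given $\mathbf Z\in\mathcal K_{\mathbf x}$. Let $a_j=f_j(x_j)$, which is the Gaussian area of the $j$th facet divided by $\mathbb P[\mathbf Z\in\mathcal K_{\mathbf x}]$. Then $a_j=\partial\ln\mathbb P[\mathbf Z\in\mathcal K_{\mathbf x}]/\partial x_j$. Increasing $x_j$ cannot decrease $\mathcal F$, so
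$$a_j\ge(1+2/t_*)\,\phi(x_j)>0.\tag{33}$$

By the divergence theorem, the barycenter $\mathbf m=\mathbb E[\mathbf Z\mid\mathbf Z\in\mathcal K_{\mathbf x}]$ equals $-\sum_ja_j\mathbf v_j$. Thus
$$\sum_ja_j\langle\mathbf m,\mathbf v_j\rangle=-\|\mathbf m\|^2\le0.$$
Consequently, some $f_j$ has nonpositive mean. Fix this $j$, and write $t=x_j$.

Compare $f_j$ with the truncated Gaussian density
$$f_*(z)=\frac{\phi(z-t^{-2})}{1-Q(t-t^{-2})},\qquad z\le t.$$
If $t_0$ is large enough, then $f_*(t)<(1+2/t)\phi(t)$, and the mean of $f_*$, which is $t^{-2}-f_*(t)$, is positive. By (33), $f_j(t)>f_*(t)$.

By Prékopa's theorem, $f_j/\phi$ is log-concave. Hence so is $f_j/f_*$ on $(-\infty,t]$. The set $\{f_j>f_*\}$ is therefore an interval with right endpoint $t$. Its left endpoint $z_0$ is finite, because both densities integrate to one.

It follows that $\int(z-z_0)(f_j-f_*)\,dz\ge0$. So the mean of $f_j$ is at least that of $f_*$, and is positive. This is a contradiction. ∎

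We now prove Lemma 4. Let $\mathbf U\sim\mu$. Given $\mathbf U$, let $\mathbf Z$ be standard Gaussian in the hyperplane $\mathbf U^\perp$. Put
$$h=\frac{\sqrt{\ln d}}d,\qquad \sigma=\sqrt{1+h^2\|\mathbf Z\|^2},\qquad \sigma_0=\sqrt{1+h^2(d-d^{2/3})}.$$
By rotational invariance, $\mathbf U'=(\mathbf U+h\mathbf Z)/\sigma$ has law $\mu$ and is independent of $\|\mathbf Z\|$.

Let $\mathcal A_j$ be the event $\langle\mathbf U+h\mathbf Z,\mathbf v_j\rangle>c\sigma_0$. If no $\mathcal A_j$ occurs and $\sigma\ge\sigma_0$, then $\mathbf U'$ lies in none of the caps. Since $\mathbb P[\sigma<\sigma_0]\to0$, it suffices to prove that
$$\mathbb P[\text{no }\mathcal A_j\text{ occurs}]\ge e^{-\lambda}-o(1).\tag{34}$$

By (6) and log-concavity, $T(c-x)\le T(c)e^{Kdx}$ for all $x\ge0$ and some constant $K$. Also, $c-c\sigma_0/\sigma\le h^2\big|\|\mathbf Z\|^2-d+d^{2/3}\big|$. Hence
$$\mathbb P[\mathcal A_j]=\mathbb E\big[T(c\sigma_0/\sigma)\big]\le T(c)\,\mathbb E\exp\Big(\frac{K\ln d}d\,\big|\|\mathbf Z\|^2-d+d^{2/3}\big|\Big)=T(c)(1+o(1)),\tag{35}$$
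where the last step uses the moment generating function of the chi-square law.

Given $\mathbf U$, the event $\mathcal A_j$ says that $\mathbf Z$ lies in a half-space of $\mathbf U^\perp$ with threshold
$$t_j=\frac{c\sigma_0-\langle\mathbf U,\mathbf v_j\rangle}{h\sqrt{1-\langle\mathbf U,\mathbf v_j\rangle^2}}.$$
Let $\mathcal G$ be the event that $\langle\mathbf U,\mathbf v_j\rangle\le c\,(1+\frac{\ln d}{4d})$ for all $j$. By (6) and the union bound, $\mathbb P[\mathcal G^c]\le\lambda d^{-K'}$ for a constant $K'>0$.

Since $\sigma_0=1+(1+o(1))\frac{\ln d}{2d}$, all the $t_j$ exceed $c\sqrt{\ln d}/5$ on $\mathcal G$. We may thus apply Lemma 9 conditionally on $\mathbf U$. Together with Jensen's inequality, this gives
$$\begin{aligned}\mathbb P[\text{no }\mathcal A_j\text{ occurs}]&\ge\mathbb E\exp\Big(-(1+o(1))\sum_j\mathbb P[\mathcal A_j\mid\mathbf U]\Big)-\mathbb P[\mathcal G^c]\\&\ge\exp\Big(-(1+o(1))\sum_j\mathbb P[\mathcal A_j]\Big)-o(1).\end{aligned}$$
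By (35), this proves (34). ∎

## References

[1] W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, "Optimum power control at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 61, 2015; arXiv:1406.5422.

[2] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[3] V. Y. F. Tan and M. Tomamichel, "The third-order term in the normal approximation for the AWGN channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[4] R. C. Yavas, V. Kostina, and M. Effros, "Third-order analysis of channel coding in the small-to-moderate deviations regime," *IEEE Trans. Inf. Theory*, 2024; arXiv:2203.01418.

[5] G. Caire, G. Taricco, and E. Biglieri, "Optimum power control over fading channels," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[6] Y. Polyanskiy, *Channel Coding: Non-Asymptotic Fundamental Limits*, Ph.D. dissertation, Princeton University, 2010.

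[7] G. Vazquez-Vilar, "Error probability bounds for Gaussian channels under maximal and average power constraints," arXiv:1907.03163.

[8] L. V. Truong, S. L. Fong, and V. Y. F. Tan, "On Gaussian channels with feedback under expected power constraints and with non-vanishing error probabilities," arXiv:1512.05088.

[9] A. Mahmood and A. B. Wagner, "Channel coding for Gaussian channels with multifaceted power constraints," arXiv:2511.14849.

[10] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[11] Y. Polyanskiy, "Saddle point in the minimax converse for channel coding," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[12] P. Erdős, L. Few, and C. A. Rogers, "The amount of overlapping in partial coverings of space by equal spheres," *Mathematika*, vol. 11, 1964.

[13] S. Hoehner and G. Kur, "On the optimality of random partial sphere coverings in high dimensions," arXiv:2501.10607.

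[14] A. Ruzmaikina and M. Aizenman, "Characterization of invariant measures at the leading edge for competing particle systems," *Ann. Probab.*, vol. 33, 2005.

[15] A. Mulgund, "Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture," arXiv:2607.14087; "Stochastic domination of Gaussian maxima by the regular simplex," arXiv:2609.28452.

[16] S. J. Szarek and E. Werner, "A nonsymmetric correlation inequality for Gaussian measure," *J. Multivariate Anal.*, vol. 68, 1999.

[17] "A proof and some consequences of the spherical cap conjecture," arXiv:2612.06442.

[18] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, vol. 34, 1973.
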